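\documentclass[a4paper,USenglish]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\incmax}{\textsc{IncMax}\xspace}
\newcommand{\twin}{\textsc{InterleavedScaling}\xspace}

\title{Incremental Maximization via Interleaved Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In incremental maximization, the elements of a ground set have to be ordered so that every prefix is competitive with the best set of the same cardinality.
For monotone and accountable objectives, the optimal deterministic competitive ratio was known to lie between $2.246$ and $\varphi+1\approx2.618$, and Disser, Klimm, Schewior, and Weckbecker [ICALP~2023] conjectured that it equals $\varphi+1$.
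We disprove this conjecture by giving a $7/3$-competitive algorithm.
The algorithm is a dynamic program over two interleaved geometric sequences of target values, and its analysis shows that a sudden drop in density never sets back both sequences at once.
We also raise the lower bound to $2.26$.
Together, the two results reduce the gap between the bounds from $0.372$ to less than $0.074$.
\end{abstract}

\section{Introduction}

A solution that is built up over a long period of time has to be useful at every intermediate stage.
This can be in conflict with optimality, because the best small solution need not be part of any good large one.
The \textsc{Incremental Maximization} (\incmax) problem of Bernstein et al.~\cite{BDGH} measures how much is lost to this conflict.

An instance consists of a countable ground set~$U$ and a monotone objective $f\colon2^U\to\R_{\geq0}$.
We write $\opt(k)=\max\{f(X):X\subseteq U,\ |X|=k\}$ and assume, as usual, that these maxima exist.
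A \emph{solution} is a sequence $(e_1,e_2,\dots)$ of distinct elements, which lists all of~$U$ if~$U$ is finite and is infinite otherwise.
It is \emph{$\rho$-competitive} if $\opt(k)\leq\rho\cdot f(\{e_1,\dots,e_k\})$ for all~$k$.
No restriction is placed on the time needed to compute it.

Monotonicity alone does not guarantee a bounded ratio.
Following~\cite{BDGH,DKSW}, we always require the objective to be \emph{accountable}: every finite nonempty $X\subseteq U$ has an element~$e$ with $f(X\setminus\{e\})\geq f(X)-f(X)/|X|$.
Examples are monotone submodular functions and the objectives of weighted matching, set packing, and knapsack problems.
The \emph{competitive ratio of \incmax} is the infimum over all~$\rho$ such that every instance has a $\rho$-competitive solution.

Bernstein et al.~\cite{BDGH} showed that this ratio lies between $2.18$ and $\varphi+1\approx2.618$, where~$\varphi$ is the golden ratio.
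Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW} improved the lower bound to $2.246$ and conjectured that $\varphi+1$ is the true value.
To our knowledge, neither bound has been improved since (see also~\cite{BBBCDL}).

\vspace*{.2cm}
\textbf{Our results.}
Our main result is that the conjecture is false.

\begin{restatable}{theorem}{upperBound}\label{thm:upper}
	Every instance of \incmax has a $7/3$-competitive solution.
\end{restatable}

As in~\cite{BDGH,DKSW}, the solution adds optimum sets of suitable cardinalities one after the other.
What is new is how the cardinalities are selected.
We fix target values that grow by a factor of $\sqrt{7/3}$ and determine, for each target, a short competitive way of reaching it.
This may extend the way found for a much earlier target, so the algorithm does not commit to a choice before it knows what comes later.
The targets of even and of odd index form two sequences that each grow by the competitive ratio.
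When the density of the optimum sets drops sharply, the sequence that meets the drop first falls behind, but we show that the other one is then in good shape.

The conjecture in~\cite{DKSW} is based on a greedy algorithm for a continuous version of the problem.
For every $\rho<\varphi+1$ and every countable set of starting values, there is an instance on which this algorithm fails to be $\rho$-competitive for all of these values.
Theorem~\ref{thm:upper} is consistent with this, since the instance is constructed after the starting values are fixed.

One may then suspect that the lower bound of~\cite{DKSW} is tight instead.
It is not.
An instance is \emph{separable}~\cite{DKSW} if its ground set is partitioned into sets~$R_i$ with densities $d_i>0$ and $f(X)=\max_i|X\cap R_i|\cdot d_i$.
Such objectives are monotone and accountable.

\begin{restatable}{theorem}{lowerBound}\label{thm:lower}
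	There is a finite separable instance of \incmax that has no $\rho$-competitive solution for any $\rho<2.26$.
\end{restatable}

The instance refines the staircase of~\cite{DKSW}, in which the density drops whenever the optimum value has grown by slightly more than the competitive ratio.
We make the steps longer and add two intermediate densities to each of them.

The competitive ratio of \incmax thus lies in $[2.26,\,7/3]$.
We do not determine its exact value.
Both proofs are self-contained, and all numerical inequalities in them can be checked by hand.

\vspace*{.2cm}
\textbf{Related work.}
The closest work is that of Bernstein et al.~\cite{BDGH} and Disser et al.~\cite{DKSW}.
The $(\varphi+1)$-competitive algorithm of~\cite{BDGH} scales cardinalities by a fixed factor, and both earlier lower bounds use separable instances.
From these papers we take the idea of concatenating optimum sets and the criterion for when a further set may be appended; Lemma~\ref{lem:extension} below is a discrete form of the criterion in~\cite[Section~3.1]{DKSW}.
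Disser et al.~\cite{DKSW} also give a randomized $1.772$-competitive algorithm.
The present paper concerns deterministic solutions only.

Other classes of objectives have been considered more recently.
Disser and Weckbecker~\cite{DW} relax accountability and obtain the ratio $2+\sqrt2$ for monotone subadditive objectives.
For monotone submodular objectives, Bienkowski et al.~\cite{BBBCDL} adapt the phase lengths of a scaling algorithm to the instance and achieve the ratio $1.373$, with a lower bound of $1.25$.
Their analysis adds up the contributions of different phases, which is not possible for separable objectives.
Hassin and Rubinstein~\cite{HR} proved a tight bound of~$\sqrt2$ for a related matching problem.
Geometrically growing targets are a standard tool in incremental minimization, see Chrobak et al.~\cite{CKNY} and Lin et al.~\cite{LNRW}.

\section{Profiles and Plans}\label{sec:plans}

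We first translate the upper bound into a statement about the numbers $\opt(k)$ alone.
Throughout this section, $\rho>2$ is fixed.
Accountability enters only through the following fact.

\begin{lemma}[\cite{BDGH,DKSW}]\label{lem:order}
	Every finite set $X\subseteq U$ can be ordered such that its first~$i$ elements have value at least $\frac{i}{|X|}f(X)$ for all $1\leq i\leq|X|$.
	In particular, $\opt(k)/k$ is non-increasing.
\end{lemma}

\begin{proof}
	Remove elements from~$X$ one at a time, using accountability.
	The value per element never decreases, so the reverse order of removal is as required.
\end{proof}

\begin{definition}
	A \emph{profile} is a non-decreasing, unbounded sequence $(v_k)_{k\geq1}$ with $v_1=1$ whose \emph{prices} $p_k:=k/v_k$ are non-decreasing.
	For $x>0$, we let $c(x):=\min\{k:v_k\geq x\}$ and $p(x):=p_{c(x)}$.
\end{definition}

Prices are the reciprocals of the densities used in~\cite{DKSW}.
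The function~$p$ is non-decreasing, and
\begin{equation}\label{eq:rounding}
	c(x)\leq x\,p(x)+1 ,
\end{equation}
because $c(x)-1=v_{c(x)-1}\,p_{c(x)-1}\leq x\,p(x)$ whenever $c(x)\geq2$.

\begin{definition}
	A \emph{plan} is a finite sequence $\Pi=(n_1,\dots,n_\ell)$ of positive integers.
	Its \emph{size} is $|\Pi|:=n_1+\dots+n_\ell$, and its \emph{value} at time $t\in\N$ is
	\[
		\val_\Pi(t):=\max_{1\leq i\leq\ell}\ \frac{\min\{n_i,\ t-n_1-\dots-n_{i-1}\}}{p_{n_i}} .
	\]
	The plan is \emph{safe} if $\rho\cdot\val_\Pi(t)\geq v_t$ for all $1\leq t\leq|\Pi|$.
\end{definition}

The empty plan is safe and has value~$0$, and every prefix of a safe plan is safe.
We write $(\Pi,n)$ for the plan obtained by appending~$n$ to~$\Pi$.

\begin{lemma}\label{lem:extension}
	The plan $(n)$ is safe if $p_n\leq\rho$.
	Further, let~$\Pi$ be a safe plan whose last entry~$n'$ satisfies $v_{n'}\geq x>0$, and let $k=c(\rho x)$.
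	Then $(\Pi,n)$ is safe if $p_n\leq\rho\,(k-|\Pi|)/v_k$.
	In particular, it is safe if
	\begin{equation}\label{eq:extension}
		p_n\leq\rho\,p(\rho x)-|\Pi|/x .
	\end{equation}
\end{lemma}

\begin{proof}
	The first claim follows from $v_t\leq t$.
	For the second, let $|\Pi|<t\leq|\Pi|+n$.
	If $t<k$, then $v_t<\rho x$, and the value at time~$t$ is at least~$x$.
	Let $t\geq k$.
	The hypothesis forces $k>|\Pi|$, and hence
	\[
		\frac{t-|\Pi|}{v_t}=p_t\Bigl(1-\frac{|\Pi|}{t}\Bigr)\geq p_k\Bigl(1-\frac{|\Pi|}{k}\Bigr)\geq\frac{p_n}{\rho}.
	\]
	So the value at time~$t$ is at least $(t-|\Pi|)/p_n\geq v_t/\rho$.
	Finally, $v_k\geq\rho x$ shows that the right-hand side of~\eqref{eq:extension} is at most $\rho\,(k-|\Pi|)/v_k$.
\end{proof}

\begin{proposition}\label{prop:reduction}
	Suppose that every profile has safe plans with arbitrarily large last entry.
	Then every instance of \incmax has a $\rho$-competitive solution.
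\end{proposition}

\begin{proof}
	If $\opt(1)=0$, then all optimum values vanish by Lemma~\ref{lem:order}.
	We may thus assume that $\opt(1)=1$.
	Let~$O_k$ be an optimum set of cardinality~$k$, ordered as in Lemma~\ref{lem:order}.
	To \emph{execute} a sequence $(n_1,n_2,\dots)$ means to list $O_{n_1},O_{n_2},\dots$ and to skip repeated elements.
	By monotonicity, skipping can only increase the value after~$t$ steps.

	\emph{Case 1: $\opt$ is bounded.}
	This includes all finite instances.
	Choose~$n$ with $\rho\cdot\opt(n)\geq\sup_k\opt(k)$.
	Let $v_k:=\opt(k)$ for $k\leq n$, and let $v_k:=kv_n/n$ and $O_k:=O_n$ for $k>n$.
	This defines a profile with $v_k\geq\opt(k)$.
	Execute a safe plan~$\Pi$ with last entry at least~$n$, and then continue arbitrarily.
	After $t\leq|\Pi|$ steps, the value is at least $\min\{\val_\Pi(t),v_n\}\geq\opt(t)/\rho$.
	Later, it is at least $v_n\geq\opt(t)/\rho$.

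	\emph{Case 2: $\opt$ is unbounded.}
	Now $v_k:=\opt(k)$ is a profile, and it suffices to execute an infinite sequence all of whose finite prefixes are safe.
	The safe plans form an infinite tree under the prefix relation.
	If every node has finitely many children, K\H{o}nig's lemma provides such a sequence.

	Otherwise, there is a plan~$\Pi$ such that $(\Pi,n)$ is safe for infinitely many~$n$.
	Fix $t>|\Pi|$ with $v_t>\rho\cdot\val_\Pi(t)$.
	For $n\geq t$, safety of $(\Pi,n)$ at time~$t$ implies $p_n\leq\rho t/v_t$.
	Hence the prices increase to a finite limit~$p_\infty$.
	For the plan $(\Pi,n)$ and $x=v_n$, the right-hand side of~\eqref{eq:extension} is at least $(\rho-1)p_n-|\Pi|/v_n$.
	This exceeds~$p_\infty$ for large~$n$, since $\rho>2$.
	So~$\Pi$ has a child that again has infinitely many children, and iterating yields the desired sequence.
\end{proof}

\section{Upper Bound}\label{sec:upper}

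In this section, we fix a profile and set
\[
	\rho:=\tfrac73\qquad\text{and}\qquad q:=\sqrt\rho\approx1.5275 .
\]

\subsection{The Algorithm}

Let $k_0:=c(\rho)$, and note that $k_0\geq3$ because $v_2\leq2$.
For $j\geq1$, define
\[
	x_j:=q^{\,j-2}\,v_{k_0},\qquad c_j:=c(x_j),\qquad a_j:=p(x_j)+\frac1{x_j}.
\]
The numbers~$x_j$ are the target values, and they satisfy $x_{j+2}=\rho x_j$.
We think of~$a_j$ as the price of target~$j$ with a surcharge for rounding: by~\eqref{eq:rounding}, we have $c_j\leq a_jx_j$.

Targets of low price can be reached directly.
Let
\[
	M:=\max\{\rho,\ \rho\,(k_0-1)/v_{k_0}\}.
\]
For~$n$ with $p_n\leq M$, let $B(n):=(n)$ if $p_n\leq\rho$, and $B(n):=(1,n)$ otherwise.
This plan is safe by Lemma~\ref{lem:extension}, applied with $x=1$.
Since $c_2=k_0$ and $p_{c_1}\leq k_0/v_{k_0}\leq M$, the plans $B(c_1)$ and $B(c_2)$ are defined.

The algorithm \twin computes plans $\Pi_1,\Pi_2,\dots$, where~$\Pi_j$ ends in~$c_j$.
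It starts with $\Pi_1:=B(c_1)$, $\Pi_2:=B(c_2)$, and $m_2:=M$.
For $j=3,4,\dots$, it sets
\[
	b_j:=\rho\,p(x_j)-\frac{|\Pi_{j-2}|}{x_{j-2}}\qquad\text{and}\qquad m_j:=\max\{m_{j-1},b_j\},
\]
and it lets~$\Pi_j$ be a plan of minimum size among the following candidates:
\begin{itemize}
	\item $(\Pi_{i-2},c_j)$ for every~$i$ with $3\leq i\leq j$ and $b_i\geq a_j$;
	\item $B(c_j)$, provided that $a_j\leq M$.
\end{itemize}
All candidates are safe by~\eqref{eq:extension}, and a candidate exists if and only if $a_j\leq m_j$.
Thus, $m_j$ is the highest price that the algorithm can afford in step~$j$.
Our task is to show that it never runs out of candidates.

We measure the size of~$\Pi_j$ by
\[
	\sigma_j:=\frac{|\Pi_j|+q}{x_j}.
\]
The additive term~$q$ is chosen to absorb the surcharge.
Indeed, for $j\geq3$ we have $b_j+\sigma_{j-2}=\rho\,\bigl(p(x_j)+1/x_{j-1}\bigr)$, and therefore
\begin{equation}\label{eq:reach}
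	\rho\cdot\max\{a_{j-1},a_j\}\leq b_j+\sigma_{j-2}\leq m_j+\sigma_{j-2}.
\end{equation}
Moreover, $c_j\leq a_jx_j$ and the choice of~$\Pi_j$ yield
\begin{equation}\label{eq:size}
	\sigma_j\leq a_j+\frac{\sigma_{i-2}}{q^{\,j+2-i}}\qquad\text{whenever $3\leq i\leq j$ and $b_i\geq a_j$.}
\end{equation}
The next lemma covers the plans~$B(c_j)$.
After that, the analysis makes no further reference to the profile.

\begin{lemma}\label{lem:start}
	We have $\sigma_1,\sigma_2\leq M$.
	If $j\geq3$ and $a_j\leq M$, then $\sigma_j\leq a_j+0.24\,q^{3-j}M$.
\end{lemma}

\begin{proof}
	Let $W:=Mv_{k_0}\geq\max\{\rho^2,\rho(k_0-1)\}$.
	For the first claim, we need that $q(|\Pi_1|+q)\leq W$ and $|\Pi_2|+q\leq W$.
	Since prices are non-decreasing, $c_1\leq\lceil k_0/q\rceil$.
	If $k_0\leq5$, then $p_{k_0}\leq5/\rho<\rho$, so $|\Pi_1|\leq k_0-1$ and $|\Pi_2|=k_0$.
	For $k_0=3,4,5$, both quantities are then at most $5.39$, $6.92$, $8.45$, respectively, while~$W$ is at least $5.44$, $7$, $9.33$.
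	If $k_0\geq6$, then $|\Pi_1|\leq k_0/q+2$ and $|\Pi_2|\leq k_0+1$.
	Both quantities are then at most $k_0+2q+\rho\leq\rho(k_0-1)$.

	For the second claim, let $\varepsilon:=|B(c_j)|-c_j\in\{0,1\}$.
	Then
	\[
		\sigma_j\leq a_j+\frac{\varepsilon+q}{x_j}=a_j+\frac{\varepsilon+q}{qW}\,q^{3-j}M .
	\]
	If $k_0=3$, then $M=\rho$, so $\varepsilon=0$ and the last fraction is at most $1/\rho^2<0.24$.
	If $k_0\geq4$, it is at most $(1+q)/(7q)<0.24$.
\end{proof}

\subsection{Analysis}

An index $j\geq3$ is \emph{critical} if $a_j>m_{j-1}$.
In this case, $\Pi_j$ has to extend $\Pi_{j-2}$, which makes~$\sigma_j$ comparatively large.
We follow the sequence of targets that is not hit by the most recent critical index.
Formally, the index~$2$ is \emph{marked}, and an index $j\geq3$ is marked if it is not critical and, in addition, $j-1$ is critical or $j-2$ is marked.
The index~$1$ is neither critical nor marked.
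Observe that
\begin{equation}\label{eq:marks}
	\text{if $j\geq2$ is neither critical nor marked, then $j-1$ is marked.}
\end{equation}
To see this, consider a smallest counterexample $j\geq3$.
As~$j$ is not marked, $j-1$ is not critical.
By minimality, $j-2$ is marked.
But then so is~$j$, a contradiction.

We use the constants
\[
	\xi:=0.915,\qquad\theta:=1.05,\qquad\kappa:=1.17,\qquad\tau:=1.295 .
\]

\begin{lemma}\label{lem:invariant}
	For every $j\geq2$, the plan~$\Pi_j$ exists and the following statements hold.
	\begin{enumerate}
		\item[(i)] We have $\sigma_{j-1}\leq\kappa m_j$.
		\item[(ii)] If~$j$ is not critical, then $\sigma_j\leq\kappa m_j$.
		\item[(iii)] If~$j$ is marked, then $\sigma_j\leq\theta m_j$.
		\item[(iv)] If~$j$ is critical, then $\sigma_{j-1}\leq\xi m_j$ and $\sigma_j\leq\tau m_j$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We use induction on~$j$.
	The case $j=2$ follows from Lemma~\ref{lem:start}, so let $j\geq3$.
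	By~\eqref{eq:marks} and the induction hypothesis, every index~$i$ with $2\leq i<j$ has a pair
	\begin{equation}\label{eq:pairs}
		(s,t)\in\{(\kappa,\theta),\ (\theta,\kappa),\ (\xi,\tau)\}\qquad\text{with}\qquad\sigma_{i-1}\leq s\,m_i\quad\text{and}\quad\sigma_i\leq t\,m_i .
	\end{equation}
	The first pair applies if~$i$ is marked, the third if~$i$ is critical, and the second otherwise.
	With $h:=1/(\rho-\min\{s,t\})$, we will need the following values, all rounded up.
	\begin{center}
		\renewcommand{\arraystretch}{1.3}
		\begin{tabular}{c|cccc}
			$(s,t)$ & $\frac{t}{\rho-s}$ & $\frac{1+s/\rho}{\rho-s}$ & $\bigl(1+\frac s\rho\bigr)h$ & $\frac1\rho+\bigl(\frac t\rho+\frac s{q^3}\bigr)h$\\[2pt]
			\hline
			$(\kappa,\theta)$ & $0.9026$ & $1.2907$ & $1.16995$ & $1.0351$\\
			$(\theta,\kappa)$ & $0.9117$ & $1.1299$ & $1.1299$ & $1.0489$\\
			$(\xi,\tau)$ & $0.9131$ & $0.9816$ & $0.9816$ & $1.0009$\\
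			\hline
			at most & $\xi$ & $\tau$ & $\kappa$ & $\theta$
		\end{tabular}
	\end{center}

	\emph{Case 1: $j$ is critical.}
	Let $(s,t)$ be the pair of $j-1$.
	Since $m_{j-1}<a_j$, we have $\sigma_{j-2}\leq sa_j$ and $\sigma_{j-1}\leq ta_j$.
	By~\eqref{eq:reach}, it follows that $b_j\geq(\rho-s)a_j>a_j$.
	Hence~$\Pi_j$ exists, $m_j=b_j$, and $a_j\leq m_j/(\rho-s)$.
	By~\eqref{eq:size} with $i=j$, we have $\sigma_j\leq(1+s/\rho)a_j$.
	The first two columns of the table now give~(iv), and thus also~(i).

	In the remaining cases, $a_j\leq m_{j-1}$, so~$\Pi_j$ exists.

	\emph{Case 2: $j$ is not critical, but $j-1$ is.}
	Let $(s,t)$ be the pair of $j-2$.
	As in Case~1, we have $b_{j-1}=m_{j-1}$ and
	\[
		\sigma_{j-3}\leq sa_{j-1},\qquad\sigma_{j-2}\leq ta_{j-1},\qquad\sigma_{j-1}\leq(1+s/\rho)a_{j-1}.
	\]
	Applying~\eqref{eq:reach} to both $j-1$ and~$j$ gives $\rho a_{j-1}\leq m_j+\min\{\sigma_{j-3},\sigma_{j-2}\}$, and so $a_{j-1}\leq hm_j$.
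	The third column of the table yields~(i).
	Since $b_{j-1}\geq a_j$, we can combine~\eqref{eq:size} for $i=j-1$ with~\eqref{eq:reach} to obtain
	\[
		\sigma_j\leq\frac{m_j+\sigma_{j-2}}{\rho}+\frac{\sigma_{j-3}}{q^3}\leq\Bigl(\frac1\rho+\Bigl(\frac t\rho+\frac s{q^3}\Bigr)h\Bigr)m_j\leq\theta m_j .
	\]
	This shows (ii) and~(iii).

	\emph{Case 3: neither~$j$ nor $j-1$ is critical.}
	Statement~(i) follows from~(ii) for $j-1$.
	By~\eqref{eq:reach} and~(i) for $j-1$,
	\[
		a_j\leq\frac{1+\kappa}{\rho}\,m_j=0.93\,m_j .
	\]
	If~$j$ is marked, then so is $j-2$.
	In that case, $j\geq4$, $\sigma_{j-2}\leq\theta m_{j-2}$, and
	\[
		a_j\leq\frac{1+\theta}{\rho}\,m_j<0.8786\,m_j .
	\]
	Let $z\in\{2,\dots,j-1\}$ be the smallest index with $m_z\geq a_j$.
	If $z\geq3$, then $b_z=m_z\geq a_j>m_{z-1}$, so~\eqref{eq:size} and~(i) for $z-1$ give
	\begin{equation}\label{eq:z}
		\sigma_j\leq a_j+\frac{\sigma_{z-2}}{q^{\,j+2-z}}\qquad\text{and}\qquad\sigma_{z-2}\leq\kappa a_j .
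	\end{equation}
	We verify (ii) and~(iii) depending on~$z$.

	\emph{Case 3a: $z=2$.}
	By Lemma~\ref{lem:start}, $\sigma_j\leq(0.93+0.24)m_j=\kappa m_j$.
	If~$j$ is marked, then $\sigma_j\leq(0.8786+0.24/q)m_j<1.036\,m_j$.

	\emph{Case 3b: $z=j-1\geq3$ and $j-2$ is critical.}
	Here~$j$ is not marked.
	By~(iv), $\sigma_{j-3}\leq\xi m_{j-2}<\xi a_j$.
	Thus~\eqref{eq:z} gives $\sigma_j\leq0.93\,(1+\xi/q^3)m_j<1.169\,m_j$.

	\emph{Case 3c: $z=j-1\geq3$ and $j-2$ is not critical.}
	By~(ii), $\sigma_{j-2}\leq\kappa m_{j-2}<\kappa a_j$, so~\eqref{eq:reach} implies $a_j\leq m_j/(\rho-\kappa)$.
	With~\eqref{eq:z}, we get
	\[
		\sigma_j\leq\frac{1+\kappa/q^3}{\rho-\kappa}\,m_j<1.142\,m_j .
	\]
	If~$j$ is marked, then $\sigma_{j-2}<\theta a_j$.
	The denominator then improves to $\rho-\theta$, and $\sigma_j<1.036\,m_j$.

	\emph{Case 3d: $3\leq z\leq j-2$.}
	By~\eqref{eq:z}, $\sigma_j\leq0.93\,(1+\kappa/\rho^2)m_j<1.13\,m_j$.
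	Suppose that~$j$ is marked.
	If $z\leq j-3$, then $\sigma_j\leq0.8786\,(1+\kappa/q^5)m_j<1.003\,m_j$.
	If $z=j-2$, then $j-2\geq3$ is marked, so $j-3$ is critical or $j-4$ is marked.
	By (iv) or~(iii), respectively, $\sigma_{j-4}\leq\theta m_{j-3}<\theta a_j$.
	Hence $\sigma_j\leq0.8786\,(1+\theta/\rho^2)m_j<1.049\,m_j$.
\end{proof}

The upper bound is now immediate.

\upperBound*

\begin{proof}
	By Lemma~\ref{lem:invariant}, \twin finds a safe plan with last entry~$c_j$ for every profile and every~$j$.
	Since $x_j\to\infty$, we have $c_j\to\infty$, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now change the constants to
\[
	\rho:=2.26\qquad\text{and}\qquad D:=1.18 .
\]
The instance is organized in stages.
From one stage to the next, values grow by the factor~$\rho D$ and prices grow by a factor~$r$.
The prices force every competitive solution to collect a certain value before it moves on to the next stage, and the elements spent on this are useless afterwards.
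We lower~$r$ slowly from~$5$ to~$1$, so that this overhead builds up until the last stage cannot be entered at all.

\subsection{The Construction}

For $r\in[1,5]$, let $d:=r-1.25$ and
\[
	w(r):=\frac1{\rho Dr-1},\qquad\alpha(r):=\max\{1,\ 1.039+0.016d-d^2\},\qquad\beta(r):=\min\{r,\ 1.185+0.225d\}.
\]
The function~$w$ will describe the overhead, and $\alpha$ and~$\beta$ determine the intermediate prices within a stage.

\begin{lemma}\label{lem:parameters}
	For all $r\in[1,5]$, we have $1\leq\alpha\leq\beta\leq r$ and
	\begin{align}
		\rho&<r+(1+D^2w/\rho)/r,\label{eq:C1}\\
		\rho&<r+(\alpha+Dw/\rho)/r,\label{eq:C2}\\
		\rho\alpha&<r+(\beta+w/\rho)/r,\label{eq:C3}\\
		\rho\beta&<r+1+w.\label{eq:C4}
	\end{align}
	Moreover, $\rho\beta<r$ if $r\geq4.5$.
\end{lemma}

\begin{proof}
	Note that $d\geq-0.25$.
	The quadratic in the definition of~$\alpha$ is below $1.04$, and it is below~$r$ because $d^2+0.984d+0.211>0$.
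	Since $1.185+0.225d>1.12$, we obtain $1\leq\alpha\leq\beta\leq r$.
	The last claim follows from $\rho\beta\leq2.6781+0.5085d$.

	We have $1/w=2.3335+2.6668d$ and
	\[
		(0.4285-0.49d)(2.3335+2.6668d)=0.99990475-0.0006912d-1.306732d^2<1 .
	\]
	Hence $w>0.4285-0.49d$.
	We use this together with $D^2/\rho>0.6161$, $D/\rho>0.5221$, $1/\rho>0.4424$, and $r(\rho-r)=1.2625-0.24d-d^2$.
	It gives
	\begin{align*}
		1+D^2w/\rho-r(\rho-r)&>d^2-0.061889d+0.00149,\\
		\alpha+Dw/\rho-r(\rho-r)&>0.000171d+0.00021,\\
		r+1+w-\rho\beta&>0.0015d+0.0004 .
	\end{align*}
	The first right-hand side has negative discriminant, and the other two are positive for $d\geq-0.25$.
	This proves \eqref{eq:C1}, \eqref{eq:C2}, and~\eqref{eq:C4}.

	Inequality~\eqref{eq:C3} states that $\Delta:=\beta+w/\rho-r(\rho\alpha-r)$ is positive.
	We have $w/\rho>0.18956-0.216776d$.
	If $\alpha>1$, then
	\[
		r(\rho\alpha-r)=1.372675-0.10666d-(3.78884+2.26d)d^2\leq1.372675-0.10666d-3.22d^2 .
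	\]
	Thus $\Delta>3.22d^2+0.114884d+0.00188$ if $\beta<r$, and $\Delta>3.22d^2+0.889884d+0.06688$ if $\beta=r$.
	Both quadratics have negative discriminant.
	If $\alpha=1$ and $\beta<r$, then $\beta+w/\rho>1.37>\rho^2/4\geq r(\rho-r)$.
	Finally, if $\alpha=1$ and $\beta=r$, we need that
	\[
		r\,(1.26-r)(2.6668r-1)<1/\rho .
	\]
	This is clear for $r\geq1.26$.
	On $[1,1.26)$, the left-hand side is decreasing, as its logarithmic derivative is at most $1-1/0.26+1.6<0$.
	Its value at $r=1$ is less than $0.434<1/\rho$.
\end{proof}

Let~$K$ and~$N$ be large integers.
For $k\in\{0,\dots,K\}$, let $r_k:=5-4k/K$, $\alpha_k:=\alpha(r_k)$, and $\beta_k:=\beta(r_k)$.
Further, let
\[
	\mu_0:=1,\qquad\mu_{k+1}:=r_k\mu_k,\qquad X_0:=N,\qquad X_{k+1}:=\rho DX_k .
\]
A \emph{set of value~$x$ and price~$p$} consists of~$xp$ elements and has density~$1/p$.
Our separable instance has the \emph{stages} $k=0,\dots,K$, and stage~$k$ consists of three sets with the following values and prices:
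\[
	(\rho X_k/D,\ \mu_k),\qquad(\rho X_k,\ \alpha_k\mu_k),\qquad(X_{k+1},\ \beta_k\mu_k).
\]
All parameters are rational, so we may restrict~$N$ to multiples of a number, depending on~$K$, for which all cardinalities are integers.
We order the sets by stage and, within a stage, as listed.
Then values are increasing and, by Lemma~\ref{lem:parameters}, prices are non-decreasing.

For $0<x\leq X_{K+1}$, consider the first set of value at least~$x$.
In this section, $p(x)$ denotes the price of this set, and we say that~$x$ \emph{lies in} its stage.
So~$x$ lies in stage $k\geq1$ if and only if $X_k<x\leq X_{k+1}$.
Define
\[
	P_0:=0,\qquad P_{k+1}:=P_k+DX_k\mu_k,\qquad S(x):=x\,p(x)+P_k\quad\text{for~$x$ in stage~$k$}.
\]
The function~$S$ is non-decreasing.
Since $1<D<\rho/D$, we have
\begin{equation}\label{eq:P}
	S(X_{k+1}/\rho)=S(DX_k)=P_{k+1}.
\end{equation}

\subsection{Analysis}

We will see that a competitive solution needs at least $S(y)$ elements to reach the value~$y$.
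The next lemma limits the price that it can afford from there.

\begin{lemma}\label{lem:price}
	For suitable~$K$ and~$N$, the following holds.
	If $y>0$ and $\rho y$ lies in stage~$k$, then
	\[
		\rho y\cdot p(\rho y)+1<\mu_{k+1}\,y+\max\{S(y),1\}.
	\]
\end{lemma}

\begin{proof}
	If $k\leq K/8$, then $r_k\geq4.5$.
	Lemma~\ref{lem:parameters} gives $\rho\,p(\rho y)\leq\rho\beta_k\mu_k<\mu_{k+1}$, and we are done.
	Let $k>K/8$.

	The normalized overheads $\pi_i:=P_i/(DX_i\mu_i)$ satisfy $\pi_0=0$ and $\pi_{i+1}=(\pi_i+1)/(\rho Dr_i)$.
	The fixed point of this step is $w(r_i)$.
	Since $\rho Dr_i\geq2$ and $|w'|\leq1$ on $[1,5]$, the errors $\delta_i:=|\pi_i-w(r_i)|$ satisfy $\delta_{i+1}\leq\delta_i/2+4/K$.
	Hence $\delta_i\leq2^{-i}+8/K$ for all $i\leq K$.

	We split stage~$k$ into four ranges.
	In each of them, both $p(\rho y)$ and $p(y)$ are constant, and we bound $S(y)/y$ from below by its value at the right end.
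	\begin{center}
		\renewcommand{\arraystretch}{1.3}
		\begin{tabular}{cc|cc}
			range of $\rho y$ & range of $y$ & $p(\rho y)/\mu_k$ & $S(y)/(y\mu_k)$ is at least\\
			\hline
			$(X_k,\ \rho X_k/D^2]$ & $(DX_{k-1},\ \rho X_{k-1}/D]$ & $1$ & $(1+D^2\pi_{k-1}/\rho)/r_{k-1}$\\
			$(\rho X_k/D^2,\ \rho X_k/D]$ & $(\rho X_{k-1}/D,\ \rho X_{k-1}]$ & $1$ & $(\alpha_{k-1}+D\pi_{k-1}/\rho)/r_{k-1}$\\
			$(\rho X_k/D,\ \rho X_k]$ & $(\rho X_{k-1},\ X_k]$ & $\alpha_k$ & $(\beta_{k-1}+\pi_{k-1}/\rho)/r_{k-1}$\\
			$(\rho X_k,\ X_{k+1}]$ & $(X_k,\ DX_k]$ & $\beta_k$ & $1+\pi_k$
		\end{tabular}
	\end{center}
	The four rows correspond to \eqref{eq:C1}--\eqref{eq:C4}.
	By continuity and compactness, these inequalities hold with a slack of at least~$2\eta$ on all of $[1,5]$, for some $\eta>0$.
	As $K\to\infty$, the differences $r_{k-1}-r_k$, $\alpha_{k-1}-\alpha_k$, $\beta_{k-1}-\beta_k$, $\pi_{k-1}-w(r_k)$, and $\pi_k-w(r_k)$ tend to~$0$, uniformly over $k>K/8$.
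	We may therefore fix~$K$ such that, in all four ranges and for all such~$k$,
	\[
		\rho\,p(\rho y)-S(y)/y\leq(r_k-\eta)\mu_k\leq\mu_{k+1}-\eta .
	\]
	Now choose $N>\rho/\eta$.
	Then $\eta y>\eta N/\rho>1$, and multiplying by~$y$ proves the claim.
\end{proof}

With this, we can prove the lower bound.

\lowerBound*

\begin{proof}
	Take the instance from Lemma~\ref{lem:price}.
	Let~$f_t$ be the value of the first~$t$ elements of some solution, and suppose that $\opt(t)<\rho f_t$ for all~$t$.
	A set of the instance \emph{leads} at time~$t$ if it attains the maximum that defines~$f_t$.
	For $k\in\{1,\dots,K\}$, let~$t_k$ be the first time at which a set of stage at least~$k$ leads.
	This time exists, because the last set leads in the end.
	Moreover, $t_k\geq2$, since $\opt(1)=1$ and a single element outside stage~$0$ has value at most $1/5$.

	We show by induction on~$k$ that $\mu_k<\mu_{K+1}$ and that at least~$P_k$ of the first $t_k-1$ elements belong to stages below~$k$.
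	For $k=K$, this contradicts $r_K=1$.

	Let $y:=f_{t_k-1}>0$, and let~$R$ be a set that leads at time $t_k-1$.
	Its stage~$\ell$ is below~$k$, and its value is at least~$y$.
	Consequently, $y\leq X_k$, the price of~$R$ is at least $p(y)$, and~$y$ lies in a stage that is at most~$\ell$.
	The first $t_k-1$ elements thus contain at least $y\,p(y)$ elements of~$R$.
	They also contain at least~$P_\ell$ elements of stages below~$\ell$: this is trivial for $\ell=0$, and it follows from the induction hypothesis and $t_\ell<t_k$ otherwise.
	In total, they contain at least $\max\{S(y),1\}$ elements of stages below~$k$.
	At time~$t_k$, a set of price at least~$\mu_k$ from a later stage contributes a value of at least~$y$.
	Hence
	\[
		t_k\geq\mu_k\,y+\max\{S(y),1\}.
	\]

	On the other hand, $\rho y\leq\rho X_k<X_{K+1}$, so~$\rho y$ lies in some stage~$k'$.
	If $t_k-1\geq\rho y\cdot p(\rho y)$, then the first set of value at least~$\rho y$ would show that $\opt(t_k-1)\geq\rho y$, contrary to our assumption.
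	Together with Lemma~\ref{lem:price}, we obtain
	\[
		t_k<\rho y\cdot p(\rho y)+1<\mu_{k'+1}\,y+\max\{S(y),1\}.
	\]
	Comparing the two bounds on~$t_k$ gives $\mu_k<\mu_{k'+1}\leq\mu_{K+1}$.
	In particular, $k'\geq k$, and so $\rho y>X_k$.
	By~\eqref{eq:P}, it follows that $S(y)\geq S(X_k/\rho)=P_k$, which completes the induction.
\end{proof}

\end{document}
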